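\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\mc}{\mathcal}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\supp}{supp}

\title{The singularity probability of the $k$-core of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferber, Kwan, Sah and Sawhney proved that, for constants $k\ge3$ and $\lambda>0$, the $k$-core of $\GG(n,\lambda/n)$ has a nonsingular adjacency matrix with probability $1-o(1)$. We find the asymptotics of the exceptional probability. Above the $k$-core threshold it is $(c_k(\lambda)+o(1))n^{2-k}$ for an explicit constant $c_k(\lambda)$, the main contribution coming from two vertices with the same neighbourhood. We also prove that in the random graph process the $k$-core is typically nonsingular at every step, from the moment it appears until only $n(\log n)^3$ edges remain to be added. In particular, this settles the hitting-time problem left open by the above authors. Both results follow from a superpolynomially small bound on the probability of a kernel vector with more than $O(\log\log n)$ nonzero entries.
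\end{abstract}

\maketitle

\section{Introduction}

Call a graph \emph{singular} if its adjacency matrix is singular. Building on the work of Koml\'os~\cite{Kom} on matrices with independent entries, Costello, Tao and Vu~\cite{CTV} showed that a dense Erd\H os--R\'enyi graph $\GG(n,p)$ is nonsingular with high probability (``whp''). Costello and Vu~\cite{CV} located the threshold for this property at $p=\log n/n$, where the last isolated vertices disappear. Their theorem was sharpened by Basak and Rudelson~\cite{BR}, and Addario-Berry and Eslava~\cite{AE} gave a hitting-time version.

Below this threshold, vertices of low degree create linear dependencies. One can remove them by passing to the \emph{$k$-core} $\core_k(\Gamma)$, the maximal subgraph of $\Gamma$ in which all degrees are at least $k$. (An empty core counts as nonsingular.) Vu~\cite{Vu} conjectured that for constants $k\ge3$ and $\lambda>0$ the $k$-core of $\GG(n,\lambda/n)$ is nonsingular whp, and Ferber, Kwan, Sah and Sawhney~\cite{FKSS} proved this. DeMichele, Glasgow and Moreira~\cite{DGM} treated the case $\lambda\to\infty$. Later, Glasgow, Kwan, Sah and Sawhney~\cite{GKSS} described the exact rank of $\GG(n,\lambda/n)$ for $\lambda\ne e$, and showed that the $2$-core is singular with probability bounded away from zero.

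These theorems concern one density at a time, and their error probabilities decay slowly. For constant $\lambda$, the best estimate we know of is the bound $(\log\log n)^{O(1)}/\sqrt{\log n}$ sketched in~\cite{FKSS}. Moreover, the current arXiv version of~\cite{FKSS} leaves it as an open problem whether the first nonempty $k$-core of the random graph process is nonsingular. We prove this, and show that the core then remains nonsingular. Let $\Gamma_0,\Gamma_1,\dots$ be obtained from the empty graph on $n$ vertices by adding all $\binom n2$ edges in a uniformly random order.

\begin{theorem}\label{thm:process}
Fix $k\ge3$. With probability at least $1-n^{2-k+o(1)}$, the graph $\core_k(\Gamma_t)$ is nonsingular for every $t\le\binom n2-n(\log n)^3$. In particular, whp the first nonempty $k$-core of the process is nonsingular.
\end{theorem}

We also determine the singularity probability at a given density. Put $\psi_j(x)=\Pr(\operatorname{Poisson}(x)\ge j)$. Pittel, Spencer and Wormald~\cite{PSW} showed that the threshold for a nonempty $k$-core is $\lambda_k=\min_{x>0}x/\psi_{k-1}(x)$. For $\lambda>\lambda_k$, let $\mu$ be the largest solution of $\mu=\lambda\psi_{k-1}(\mu)$, and define
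\[
c_k(\lambda)=\frac{\lambda^{2k}\,\psi_{k-2}(\mu)^k\,e^{-2\mu}}{2\cdot k!}.
\]

\begin{theorem}\label{thm:prob}
Fix $k\ge3$ and $\eps,C>0$. If $\lambda_k+\eps\le\lambda\le n-(\log n)^3$ and $\Gamma\sim\GG(n,\lambda/n)$, then
\[
\Pr\big(\core_k(\Gamma)\text{ is singular}\big)=(1+o(1))\,c_k(\lambda)\,n^{2-k}+O(n^{-C}).
\]
\end{theorem}

Since $C$ is arbitrary, this is an asymptotic formula whenever $\lambda=O(\log n)$. The main term is the expected number of pairs of \emph{twins} of degree $k$ in the core, where two vertices are twins if they have the same neighbourhood. Both theorems are deduced from the following statement, whose proof occupies most of the paper.

\begin{theorem}\label{thm:main}
Fix $k\ge3$, let $0\le p\le1-(\log n)^3/n$ and let $\Gamma\sim\GG(n,p)$. With probability $1-n^{-\omega(1)}$, uniformly in $p$, the kernel of the adjacency matrix of $\core_k(\Gamma)$ is supported on a set of at most $3\lceil\log\log n\rceil$ vertices. If $p\ge(\log n)^3/n$, then with probability $1-n^{-\omega(1)}$ this kernel is trivial.
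\end{theorem}

\begin{remark}
Some cutoff is needed in Theorem~\ref{thm:process}. When $n$ edges remain to be added, the complement whp has an isolated edge, whose endpoints are twins. We have not optimised the factor $(\log n)^3$.
\end{remark}

\begin{remark}
The substance of Theorem~\ref{thm:main} lies in the range $p\le(\log n)^3/n$. The remaining range needs only a variant of known arguments (compare~\cite{FJ}), and for dense symmetric matrices exponential bounds are available~\cite{CJMS,LYY}.
\end{remark}

\begin{remark}
Like~\cite{FKSS}, our proof uses vertices of unbounded degree. It therefore does not apply to random regular graphs, whose nonsingularity is due to Huang~\cite{Hua} and M\'esz\'aros~\cite{Mes}. It gives no useful bound on the least singular value.
\end{remark}

\subsection*{Notation}
Throughout, $k\ge3$ is fixed and $n$ is large. We write
\[
\ell=\log n,\qquad h=\lceil\log\log n\rceil,\qquad \F=\F_q\ \text{ for a prime }q\in[n^h,2n^h].
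\]
Linear algebra is over $\F$ unless stated otherwise. An event holds \emph{with overwhelming probability} (``wop'') if it fails with probability $n^{-\omega(1)}$, uniformly in all parameters except $k$. The adjacency matrix of a graph $H$ is $A_H$, and $\corank H$ is the dimension of its kernel. We write $e(U,W)$ for the number of ordered adjacent pairs in $U\times W$, and $\deg_E(y)$ for the number of neighbours of $y$ in $E$. Vectors indexed by a subset of the vertices are extended by zero when necessary, and $\ee_x$ denotes a standard basis vector. For a subspace $W\le\F^V$, let $Z(W)$ be the set of coordinates on which all of $W$ vanishes, and let $b|_W$ be the functional $v\mapsto b\cdot v$ on $W$. We omit rounding where it is immaterial.

\section{Outline of the proof, and comparison to previous work}

\subsection{The limits of rank-boosting}
The proof in~\cite{FKSS} deletes some vertices of high degree, bounds the corank of what remains using the work of Bordenave, Lelarge and Salez~\cite{BLS}, and restores the deleted vertices one at a time. As in~\cite{CTV}, the corank performs a random walk biased towards zero. We use this strategy in Sections~\ref{sec:extract} and~\ref{sec:boost} to bring the corank below $n^{0.4}$ wop. However, the Littlewood--Offord estimates used in~\cite{FKSS} allow the last step of the walk to fail with probability about $d^{-1/2}$, where $d$ is the degree of the last vertex. To do better we must show that solutions of $Av=z$, for sparse $z$, have very little additive structure.

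\subsection{A union bound in small dimension}
Set aside $m\approx\sqrt n$ vertices of high degree, and let $B$ be the random matrix recording their neighbourhoods. If $w$ is the restriction of $v$ to these vertices, then eliminating the other coordinates leaves a system of $m$ equations of the form $B(a-A^+B^Tw)=0$. We take a union bound over $w\in\F^m$.

The number of $w$ is controlled by the frequency of short additive relations among their entries, following Ferber, Jain, Luh and Samotij~\cite{FJLS}. The probability that $w$ solves the system is controlled by the frequency of longer relations. For structured $w$, an argument of Hal\'asz~\cite{Hal} separates these two frequencies. Comparisons of this kind go back to Kahn, Koml\'os and Szemer\'edi~\cite{KKS}.

The difficulty is that we gain only a small power of $\log n$ per equation, whereas each equation we fail to use may cost a factor $q=n^{\omega(1)}$. The equations are quadratic in $B$, and ordinary decoupling wastes far too many of them. We avoid this loss with a vector-valued version of the inductive decoupling scheme of Kwan and Sauermann~\cite{KS}, in Section~\ref{sec:structure}.

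\subsection{Common zeros}
Decoupling produces linear systems, which must have nearly full rank except with extremely small probability. For this we show in Section~\ref{sec:zeros} that large spaces of almost-kernel vectors have few common zeros. The reason is that every edge leaving the zero set imposes a linear relation, and rewiring these edges destroys the relations.

\section{Anti-concentration and counting}\label{sec:count}

For $E\subseteq V$, a \emph{$d$-term sample from $E$} is a vector $\ee_{x_1}+\dots+\ee_{x_d}\in\F^V$ whose \emph{positions} $x_1,\dots,x_d$ are independent and uniform in $E$.

\begin{lemma}\label{lem:list}
Let $d,t\ge1$ be integers and $W\le\F^V$. Suppose that $|Z(W')\cap E|\le\sigma|E|$ for every $W'\le W$ of codimension at most $dt$. If $b$ is a $d$-term sample from $E$, then $\Pr(b|_W=f)\le(\sigma+1/t)^d$ for every functional $f$.
\end{lemma}

\begin{proof}
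Generate $b$ by drawing $d$ lists of $t$ independent positions and then selecting one member of each list uniformly. Go through the $dt$ positions in order, and call $x$ \emph{redundant} if $\ee_x|_W$ is spanned by the functionals of the earlier positions. Given the earlier positions, this has probability at most $\sigma$. The functionals of the non-redundant positions are linearly independent, so a selection with $b|_W=f$ is determined by the redundant positions it uses. If the $i$th list has $n_i$ redundant positions, there are thus at most $\prod_i(1+n_i)$ such selections out of $t^d$. Finally, $\E\prod_i(1+n_i)\le(1+\sigma t)^d$.
\end{proof}

\begin{definition}
For $w\in\F^m$, a nonempty $U\subseteq[m]$ and an even $d$, let
\[
\varphi_U(\xi)=\frac1{|U|}\sum_{j\in U}\cos(2\pi\xi w_j/q),\qquad \rho_d(U)=\frac1q\sum_{\xi\in\F}\varphi_U(\xi)^d.
\]
We fix the parameters $L=10h$, $r=\lceil\ell^{0.01}\rceil$ and $L'=4Lr^3$.
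\end{definition}

Thus $\rho_d(U)$ is the probability that $\pm w_{j_1}\pm\dots\pm w_{j_d}=0$, for independent uniform signs and indices in $U$. It is at least $1/q$ and is nonincreasing in $d$. The next lemma is proved by Hal\'asz's method.

\begin{lemma}\label{lem:halasz}
Fix $c>0$. If $w_j\ne0$ for at least $c|U|$ indices $j\in U$, then $\rho_{L'}(U)\le1/q+3\rho_L(U)/r$.
\end{lemma}

\begin{proof}
Let $X=\pm w_j\pm w_{j'}$ with random signs and indices, and put $f(\xi)=(1-\varphi_U(\xi)^2)^{1/2}$. Then $f(\xi)^2=2\E\sin^2(\pi\xi X/q)$, so $f$ is subadditive by Minkowski's inequality. The average of $f^2$ is $\Pr(X\ne0)\ge c/2>1/L$, so $\Omega=\{f\le L^{-1/2}\}$ is a proper subset of $\F$. As $\varphi_U^L\ge1/2$ on $\Omega$, we have $|\Omega|\le2q\rho_L(U)$.

The $r$-fold sumset of $\Omega'=\{f\le L^{-1/2}/r\}$ lies in $\Omega$, so $|\Omega'|\le1+|\Omega|/r$ by the Cauchy--Davenport theorem. Outside $\Omega'$ we have $\varphi_U^{L'}\le e^{-r}\varphi_U^L$. Summing over $\xi$ gives the result.
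\end{proof}

Our counting lemma is a weighted variant of the one in~\cite{FJLS}. Let $s=\lceil m/\log q\rceil$. A \emph{chain} is a sequence $[m]=U_m\supset U_{m-1}\supset\dots\supset U_s$ with $|U_i|=i$.

\begin{lemma}\label{lem:count}
Let $\sqrt n/2\le m\le n$. One can assign a chain to every $w\in\F^m$ so that the quantities
\[
R(w)=\prod_{i=s+1}^m\rho_{L'}(U_i)
\]
have the following properties.
\begin{enumerate}
\item $\sum_wR(w)\le\ell^{o(m)}$.
\item For fixed $0<c<1/2$, the sum of $R(w)$ over all $w$ with $|\supp w|\ge cm$ and $R(w)\ge q^{-cm/10}$ is at most $\ell^{-\Omega(m)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_U$ be the distribution of a sum of $L-1$ independent terms $\pm w_j$ with $j\in U$. Let $\bar\nu(U)$ be the average of $\nu_{U\setminus\{j\}}(w_j)$ over $j\in U$. If $|U|>s$, the probability that $L$ random indices in $U$ are all repeated is at most $L^Ls^{-L/2}\le1/(2q)\le\rho_L(U)/2$. Otherwise one of the $L$ indices occurs exactly once. Hence $\rho_L(U)\le2L\bar\nu(U)$.

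Writing $U_i\setminus U_{i-1}=\{j_i\}$, define
\[
\pi(w)=\sum_{\text{chains}}\ \prod_{i=s+1}^m\frac{\nu_{U_{i-1}}(w_{j_i})}{i}.
\]
For a fixed chain, sum over $w_{j_m}$, then over $w_{j_{m-1}}$, and so on. Since there are $m!/s!$ chains, this gives $\sum_w\pi(w)=q^s$. On the other hand, $\pi(w)$ is the expectation of $\prod_{i>s}\bar\nu(U_i)$ for the random chain which deletes $j$ from $U_i$ with probability $\nu_{U_i\setminus\{j\}}(w_j)/(i\bar\nu(U_i))$. We may therefore assign to $w$ a chain for which $P(w):=\prod_{i>s}\rho_L(U_i)\le(2L)^m\pi(w)$. Then $\sum_wP(w)\le(2L)^mq^s=\ell^{o(m)}$, and (1) follows from $R(w)\le P(w)$.

For $w$ as in (2), at most $cm/5$ indices $i$ have $\rho_L(U_i)<q^{-1/2}$. Also, $U_i$ contains at least $cm/2$ elements of $\supp w$ whenever $i\ge(1-c/2)m$. By Lemma~\ref{lem:halasz}, at least $cm/4$ indices satisfy $\rho_{L'}(U_i)\le4\rho_L(U_i)/r$. Thus $R(w)\le(4/r)^{cm/4}P(w)$, which proves (2).
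\end{proof}

\section{Vectors with a large level set}\label{sec:level}

We start with a union bound of the type used in~\cite{CV}. Write $\bar p=\min(p,1-p)$.

\begin{lemma}\label{lem:sparse}
There are absolute constants $\eta_0,C_0>0$ such that the following hold for $\Gamma\sim\GG(n,p)$.
\begin{enumerate}
\item Fix $z\in\F^n$ and $1\le u\le\eta_0n$ with $n\bar p\ge C_0\log(en/u)$. The probability that some $v$ has $|\supp v|=u$ and $|\supp(A_\Gamma v-z)|\le20u$ is at most $\exp(-\min(\bar pu,1)n/20)$.
\item If $n\bar p\ge C_0$, then wop $|\supp(A_\Gamma v)|>\eta_0n$ for every $v$ which equals a nonzero constant outside a set of at most $\eta_0n$ coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear combination of $u$ independent $\operatorname{Bernoulli}(p)$ variables with nonzero coefficients takes any given value with probability at most $1-\min(\bar pu,1)/8$. Indeed, we may assume $p\le1/2$, and condition on all but $\min(u,\lfloor1/p\rfloor)$ of the variables. The events that none, or exactly one, of the remaining variables is nonzero give different sums, and each has probability at least $\min(pu,1)/8$.

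For (1), specify $U=\supp v$ and a set $X\supseteq\supp(A_\Gamma v-z)$ of size $20u$. The equations indexed outside $U\cup X$ form a consistent system in $u$ unknowns. It is equivalent to its subsystem indexed by some set $P$ of size $u$, which we also specify. There are at most $(en/u)^{22u}$ choices in all. Reveal the edges meeting $P$, and choose a solution of the subsystem with support $U$. It must satisfy at least $0.9n$ further equations, and these are independent. The claim follows by taking $\eta_0$ small and $C_0$ large.

For (2), normalise the constant to $1$, and specify $U,X,P$ of size $\eta_0n$ in the same way, with $v=1$ outside $U$. Split the remaining vertices into two halves, and reveal all edges except those between the halves. Each equation indexed by the first half then holds independently with probability at most $7/8$. Finally, $(e/\eta_0)^{3\eta_0n}(7/8)^{0.44n}=e^{-\Omega(n)}$.
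\end{proof}

From here to the end of Section~\ref{sec:structure}, assume $\lambda=np\le\ell^3$. Let $\Gamma\sim\GG(n,p)$ and $G=\core_k(\Gamma)$, and let $G$ have vertex set $V$, with $N$ vertices and $M$ edges. Let $\lambda_0$ be a large constant depending on $k$. We call $\lambda$ \emph{small} if $\lambda\le\lambda_0$ and \emph{large} otherwise, and we set
\[
\kappa=(20\max(\lambda,\lambda_0))^{-200}.
\]
The constants $\eps,\eta,\alpha,\Delta,\Delta_*$ below are chosen separately in the two cases. For large $\lambda$ they do not depend on $\lambda_0$, which is chosen after them. For small $\lambda$ they may depend on $\lambda_0$.

\begin{definition}
A vector in $\F^V$ is \emph{spread} if it takes no value on more than $(1-\eta)N$ coordinates. A subspace is spread if all of its nonzero vectors are. For an induced subgraph $H$ of $G$ and $X\subseteq V(H)$, let
\[
K(H,X)=\{v\in\F^{V(H)}:\supp(A_Hv)\subseteq X\}.
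\]
\end{definition}

\begin{lemma}\label{lem:core}
For suitable $\eps,\eta>0$, wop either $N\le2h$ or all of the following hold.
\begin{enumerate}
\item[(C1)] $N\ge\kappa n$ and $(k/2+\eps)N\le M\le\max(\lambda,\lambda_0)n$. If $\lambda$ is large, then $N\ge(1-\kappa)n$ and $M\ge\lambda n/4$.
\item[(C2)] All degrees are at most $\ell^4$.
\item[(C3)] $e(U,W)\le1.01(|U|+|W|)+h$ whenever $|U|+|W|\le8\kappa n$.
\item[(C4)] If $v\in\F^V$ is not spread and $|\supp(A_Gv)|\le\eta N/2$, then $|\supp v|\le\max(\kappa n,|\supp(A_Gv)|/19)$.
\item[(C5)] If $\lambda$ is large, then every induced subgraph of $G$ has corank at most $4n/\sqrt\lambda$.
\end{enumerate}
Moreover, (C2) and (C3) hold wop in $\Gamma$ itself, and for large $\lambda$ the alternative $N\le2h$ may be omitted.
\end{lemma}

Before the routine proof, we record the consequences that we need.

\begin{lemma}\label{lem:local}
Assume (C1)--(C4). Let $H$ be an induced subgraph of $G$ with minimum degree at least $3$, obtained by deleting at most $n^{0.96}$ vertices. Let $X\subseteq V(H)$ with $|X|\le\eta N/4$.
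\begin{enumerate}
\item The vectors in $K(H,X)$ that are not spread form a subspace. Its dimension is at most $0.6|X|+2h$, and it is supported on at most $1.1|X|+3h$ vertices.
\item Suppose $|X|\le n^{0.7}$ and $X=X_1\cup X_2$, where distinct vertices of $X_1$ are at distance at least $7$ in $H$. If $v\in K(H,X)$ is not spread, then $|X_1\cap\supp(A_Hv)|\le4|X_2|+5h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in K(H,X)$ be a vector that is not spread, with support $U$. By (C4), $|U|\le\max(\kappa n,|X|/10)$. Suppose that $|U|\le\kappa n$. Form a set $W$ by taking three neighbours in $H$ of each vertex of $U$. Let $W_1$ consist of the vertices of $W$ with exactly one neighbour in $U$, so that $W_1\subseteq\supp(A_Hv)\subseteq X$. By (C3),
\begin{equation}\label{eq:UW}
\max(3|U|,\,2|W|-|W_1|)\le e(U,W)\le1.04|U|+|W|+h.
\end{equation}
Comparing the sum of the two lower bounds for $e(U,W)$ with twice the upper bound, we obtain
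\begin{equation}\label{eq:unique}
|W_1|\ge0.92|U|-2h.
\end{equation}
In every case, then, $|U|\le1.1|X|+3h<\eta N/2$. It follows that a sum of two such vectors is not spread, so these vectors form a subspace.

Let $d$ be its dimension. As $q>N$, we may choose $v$ so that $U$ is the support of the whole subspace. If $|U|\le|X|/10$, the bound on $d$ is trivial. Otherwise $|U|\le\kappa n$, and we define $W$ as above. Put $W'=W\setminus X$. Each row of the submatrix $A_H[W',U]$ has at least two nonzero entries, and this submatrix has rank $d'\le|U|-d$. Choose $d'$ rows forming a basis, and let $U'$ be the union of their supports. All the rows are supported in $U'$, so
\[
|U'|+2(|W'|-d')\le e(U',W')\le|U'|+|W'|+0.04|U|+h.
\]
By \eqref{eq:UW} we also have $|W'|\ge1.96|U|-h-|X|$. Together these give $2d\le|X|+0.08|U|+2h$, proving (1).

In (2) we have $|U|\le\kappa n$. Let $x\in W_1\cap X_1$, let $u$ be its neighbour in $U$, and let $y\ne x$ be another neighbour of $u$. Then $y\notin X_1$, so either $y\in X_2$ or $y$ has a second neighbour in $U$. Hence at least two elements of the disjoint union $U\sqcup X_2$ lie within distance $3$ of $x$. The balls of radius $3$ around vertices of $X_1$ are disjoint, so $|W_1|\le|X_2|+(|U|+|X_2|)/2$. Now \eqref{eq:unique} yields $|U|\le4|X_2|+5h$. To finish, note that each vertex of $X_1\cap\supp(A_Hv)$ has a neighbour in $U$, and these neighbours are distinct.
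\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Property (C2) and the upper bound on $M$ follow from Chernoff bounds. The probability that some set of $u\le8\kappa n$ vertices spans more than $1.01u+h/2$ edges is at most
\[
\sum_u(en/u)^u(2\lambda u/n)^{1.01u+h/2}\le\sum_u2^{-u}(2\lambda u/n)^{h/2}=n^{-\omega(1)}.
\]
Since $e(U,W)$ is at most the number of edges in $U\cup W$ plus the number in $U\cap W$, this gives (C3). If $N<\kappa n$, then (C3) gives $3N\le2.02N+h$, so $N\le2h$.

\medskip\noindent\textbf{Small $\lambda$.}
If $\lambda<\kappa$, then wop $\Gamma$ has fewer than $\kappa n$ edges, and so $N<\kappa n$. Otherwise, condition on an outcome of $V$ with $N\ge\kappa n$. Whether the vertices outside $V$ can be peeled away does not depend on the edges inside $V$. So $G$ is a binomial random graph on $V$, conditioned on having minimum degree at least $k$.

Suppose $j\le(k/2+2\eps)N$. A graph on $V$ with $j$ edges has at least $N^2/4$ non-edges. A graph with $j+1$ edges and minimum degree at least $k$ has at most $3(k+1)\eps N$ edges joining vertices of degree greater than $k$. Double counting gives $\Pr(M=j+1)\ge2\Pr(M=j)$ for small $\eps$, because $pN\ge\kappa^2$. This proves (C1).

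By a union bound, if $\eta\le\kappa$ is small enough then wop every set of at most $\eta n$ vertices meets at most $\kappa n/4$ edges. Suppose that $v$ equals $a$ outside a set $U$ with $|U|<\eta N$. If $a=0$, the conclusion of (C4) holds. If $a\ne0$, then at least $N/2$ vertices $x$ have no neighbour in $U$, and for these $(A_Gv)_x=a\deg(x)\ne0$. This proves (C4).

\medskip\noindent\textbf{Large $\lambda$.}
If peeling removes at least $u=\kappa n$ vertices, then the first $u$ of them send fewer than $ku$ edges to the other vertices. This has probability at most $(e/\kappa)^ue^{-\lambda u/10}$. So wop $N\ge(1-\kappa)n$, and then $M\ge e(\Gamma)-k\kappa n\ge\lambda n/4$, giving (C1). The vectors $A_Gv$ and $A_\Gamma v$ differ in at most $\kappa n$ coordinates, so (C4) with $\eta=\eta_0/2$ follows from Lemma~\ref{lem:sparse}, used for $u\ge\kappa n$.

Finally, a symmetric matrix of corank $d$ has a nonsingular principal submatrix omitting $d$ indices. The block on the omitted indices is determined by the other entries. So (C5) fails with probability at most $4^n(1-p)^{\binom d2}$ for $d=\lceil4n/\sqrt\lambda\rceil$, and this is $e^{-\Omega(n)}$.
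\end{proof}

\section{Extracting vertices with random neighbourhoods}\label{sec:extract}

Until the end of Section~\ref{sec:structure}, we condition on outcomes of $V$ and $M$ satisfying (C1). Then $G$ has the uniform distribution $\mc K(V,M,k)$ on graphs with vertex set $V$, with $M$ edges and with minimum degree at least $k$ (see~\cite{CW}). Let $\mc G_0$ be the event that (C2)--(C5) hold.

The following exposure is a simplified form of the one in~\cite{FKSS}. Fix $S\subseteq V$ of size $\lfloor\alpha N\rfloor$, and let $E$ be the set of vertices in $V\setminus S$ with at least $k$ neighbours in $V\setminus S$. Let $\mc I$ record $E$, all edges other than those between $S$ and $E$, and the numbers $\deg_E(y)$ for $y\in S$. Changing the neighbourhoods in $E$ of the vertices in $S$, while keeping their sizes, preserves $\mc I$, the number of edges and the minimum degree condition. So, given $\mc I$, these neighbourhoods are independent uniformly random subsets of $E$ of the prescribed sizes.

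\begin{remark}\label{rem:iid}
Suppose $|E|\ge N/2$, and consider at most $\sqrt n$ vertices of $S$, each of degree at most $\ell^4$. Replace the indicator vectors of their neighbourhoods in $E$ by independent samples from $E$ with the same numbers of terms. With probability at least $1/2$ no sample repeats a position, and on that event we recover the true distribution. So upper bounds on probabilities may be proved for samples, at the cost of a factor $2$.
\end{remark}

Set $\theta=\exp(-\ell^{0.55})$.

\begin{lemma}\label{lem:extract}
Let $\Delta$ be any constant. For suitable constants $0<\alpha\le\eta/8$ and $\Delta_*$, wop either $\mc G_0$ fails or the following hold.
\begin{enumerate}
\item[(D1)] $|E|\ge(1-\eta/2)N$.
\item[(D2)] The set $T_0=\{y\in S:\deg(y)\ge\Delta_*,\ \deg_E(y)\ge\Delta\}$ has size $\Omega(n)$, and $\corank(G-T_0)\le|T_0|/5$.
\item[(D3)] There is an independent set $T^*\subseteq S$ of size $\lfloor n^{0.95}\rfloor$, determined by $\mc I$, whose vertices all satisfy $\deg_E(y)\ge\ell^{0.6}$. Deleting any subset of $T^*$ leaves a graph with minimum degree at least $k$.
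\item[(D4)] Every $Z\subseteq V$ with $\theta N\le|Z|\le(1-\eta)N$ sends at least $\theta^2N$ edges to $V\setminus Z$.
\end{enumerate}
\end{lemma}

For (D2) we use the initial rank estimate of Ferber, Kwan, Sah and Sawhney, which rests on~\cite{BLS}.

\begin{theorem}[{\cite[Lemma 7.3]{FKSS}}]\label{thm:FKSS}
Fix $k\ge3$ and $\eps'>0$. Let $\alpha>0$ be a sufficiently small constant, and then let $\Delta_*$ be a sufficiently large constant. Suppose $|V|=\Theta(n)$ and $\eps'n\le M-k|V|/2\le n/\eps'$, and fix $S\subseteq V$ of size $\lfloor\alpha|V|\rfloor$. Let $G\sim\mc K(V,M,k)$ and $T=\{y\in S:\deg(y)\ge\Delta_*\}$. Then whp the corank of $G-T$ over $\mathbb Q$ is at most $|T|/8$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Let $\chi$ be a $\operatorname{Poisson}(\zeta)$ variable conditioned to be at least $k$, where $\zeta$ is chosen so that $\E\chi=2M/N$. By (C1), $\Omega(1)\le\zeta\le O(\ell^3)$, and $\zeta\ge\lambda/2-k$ if $\lambda$ is large. Take independent copies of $\chi$ as degrees, condition their sum to be $2M$, and pair the half-edges uniformly. Conditioned on being simple, the resulting multigraph has distribution $\mc K(V,M,k)$.

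The sum of the degrees is log-concave with integer mean $2M$, so it equals $2M$ with probability $n^{-O(1)}$. The maximum degree is at most $\ell^4$ whp, so by McKay's formula~\cite{McK85} the multigraph is simple with probability $\exp(-\ell^{O(1)})$. It is therefore enough to work with the multigraph, provided that all failure probabilities are $\exp(-n^{\Omega(1)})$.

Call the degree sequence \emph{typical} if all degrees are at most $n^{0.01}$ and, for every $j$ and each $U\in\{S,V\setminus S\}$, the number of vertices of degree $j$ in $U$ is $|U|\Pr(\chi=j)\pm n^{0.6}$. This fails with probability $\exp(-n^{\Omega(1)})$. Condition on a typical sequence. Switching two pairs changes each of the counts and coranks considered below by $O(n^{0.01})$. By Azuma's inequality, each is within $n^{0.9}$ of its mean except with probability $\exp(-n^{\Omega(1)})$.

\medskip\noindent\textbf{Neighbourhoods.}
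A half-edge leads to $S$ with probability $\alpha+o(1)$. Examining $k$ half-edges at each vertex shows that $|V\setminus E|\le(k+2)\alpha N$, which gives (D1).

Call a half-edge at $y\in S$ \emph{useful} if it leads to a vertex $x\notin S$ of degree greater than $k$, and the first $k$ other half-edges of $x$ lead outside $S$. In that case $x\in E$. Since $\Pr(\chi=k)\le(k+1)/(k+1+\zeta)$, a half-edge leads to a vertex of degree greater than $k$ with probability at least $\beta-O(n^{-0.3})$, where $\beta=\zeta/(k+1+\zeta)$. Given this, it is useful with probability at least $1/2$ if $\alpha$ is small. These estimates remain valid after exposing $\ell^{O(1)}$ pairs.

Let $T=\{y\in S:\deg(y)\ge\Delta_*\}$, so that $|T|=(\alpha\Pr(\chi\ge\Delta_*)+o(1))N$. As $\beta=\Omega(1)$, taking $\Delta_*$ large ensures that $|T_0|\ge0.99|T|$.

Call $y\in S$ \emph{rich} if $\deg_E(y)\ge\ell^{0.6}$ and all its neighbours outside $E$ have degree greater than $k$. This property is determined by $\mc I$. There are $n^{1-o(1)}$ vertices in $S$ of degree $d=\lceil\max(\ell^{0.7},\zeta)\rceil$, and each is rich with probability at least $(1-o(1))\beta^d=n^{-o(1)}$. So there are at least $n^{0.99}$ rich vertices. On $\mc G_0$ we can greedily select $T^*$ among them so that no two are adjacent or share a neighbour outside $E$. Deleting a subset of $T^*$ leaves each vertex of $E$ with at least $k$ neighbours. Any other vertex loses at most one neighbour, and does so only if its degree exceeds $k$. This proves (D3).

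\medskip\noindent\textbf{Corank.}
For (D2) it suffices to show that $\corank(G-T)\le|T|/7$. For large $\lambda$ we have $|T|\ge\alpha n/5$, so this follows from (C5) once $\lambda_0$ is large.

For small $\lambda$, let $f$ be the rational corank of $G-T$ minus $|T|/8$. After permuting vertices within $S$ and within $V\setminus S$, any two typical sequences agree outside a set of vertices carrying $O(n^{0.63})$ half-edges. Using the same pairing for both shows that the conditional means of $f$ differ by $o(n)$. Hence wop $f$ is within $o(n)$ of a deterministic number, and by Theorem~\ref{thm:FKSS} that number is at most $o(n)$.

To pass to $\F$, take a nonzero minor of maximal order. By Hadamard's inequality it has absolute value $e^{O(n)}$. If the corresponding submatrix has corank $j$ over $\F$, then $q^j$ divides the minor. So the corank increases by only $O(n/\log q)=o(n)$ on reduction modulo $q$.

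\medskip\noindent\textbf{Expansion.}
This is the usual calculation for minimum degree three (compare~\cite{BKW}). Consider a cut as in (D4), and suppose that its side with fewer half-edges has $2Mx$ of them. Then $\theta\ell^{-4}\le x\le1/2$. Write $\mathsf H$ for the binary entropy function in natural units, and let $z=x/(1-x)$. Since all degrees are at least $3$, the number of vertex sets with $2Mx$ half-edges is at most
\[
z^{-2Mx/3}\prod_{y\in V}\big(1+z^{\deg(y)/3}\big)\le z^{-2Mx/3}(1+z)^{2M/3}=e^{2M\mathsf H(x)/3}.
\]
Such a set has at most $\theta^2N$ outgoing edges with probability at most
\[
\sum_{i\le\theta^2N}2^i\binom Mi\binom M{\lfloor Mx\rfloor}\Big/\binom{2M}{2Mx}=e^{-(1-o(1))M\mathsf H(x)}.
\]
As $M\mathsf H(x)\ge n^{1-o(1)}$, a union bound proves (D4).
\end{proof}

\section{Boosting the corank}\label{sec:boost}

Take $\Delta$ large in terms of $\eta$, and let $\mc G_1$ be the event that $\mc G_0$ and (D1)--(D4) hold. The next lemma is a large-deviation version of the random walk argument of~\cite{CTV,FKSS}.

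\begin{lemma}\label{lem:boost}
Let $Y_0\subseteq T^*$, $Y\subseteq V$ and $T\subseteq S$ be disjoint sets determined by $\mc I$, with $|Y|+|T|\le\eta N/4$. Suppose $\deg_E(y)\ge d$ for all $y\in T$, where $\Delta\le d\le\ell^{0.6}$. For $x\ge\ell^2$, the probability that $\mc G_1$ holds and
\[
\corank(G-Y_0-Y-T)\le0.6|T|,\qquad\corank(G-Y_0-Y)\ge0.6|Y|+x
\]
is at most $2e^{-\eta dx/15}$.
\end{lemma}

\begin{proof}
Condition on an outcome of $\mc I$ compatible with $\mc G_1$. Restore the vertices of $T$ one at a time, revealing their neighbourhoods. Let $T_i$ be the set still missing after $i$ steps, and let $G_i=G-Y_0-Y-T_i$. Each step raises the corank by at most one. It lowers the corank by one if the new row is not orthogonal to the current kernel.

Say that a step \emph{fails} if the current kernel contains a spread subspace of dimension greater than $d\lceil4/\eta\rceil$, but the corank does not drop. By (D1), a spread vector vanishes on at most $(1-\eta/2)|E|$ elements of $E$. So by Lemma~\ref{lem:list} and Remark~\ref{rem:iid}, each step fails with conditional probability at most $2(1-\eta/4)^d\le\rho:=e^{-\eta d/5}$. We may assume that $\rho^{1/5}\le1/4$.

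Suppose that the event in the statement occurs, and put $\nu_i=\corank G_i-0.6(|Y|+|T_i|)-\ell$. Then $\nu_0<0$, and the final value is at least $x-\ell$. The kernel of $A_{G_i}$ lies in $K(G-Y_0,Y\cup T_i)$. If $\nu_i>0$, Lemma~\ref{lem:local}(1) shows that it contains a spread subspace of dimension at least $\ell-2h$. In that case $\nu$ decreases by $0.4$ unless the next step fails. In any step, $\nu$ increases by at most $1.6$.

Let $i$ be the last index with $\nu_i\le0$, and suppose that $t$ steps follow step $i+1$. If $f$ of them fail, then $x-\ell\le1.6+2f-0.4t$, so $f\ge t/5+x/3$. The probability that this happens for some $t$ is at most $\sum_t2^t\rho^{t/5+x/3}\le2\rho^{x/3}$.
\end{proof}

Let $m=\lfloor\sqrt n\rfloor-1$, and let $T^+$ consist of the first $m+1$ vertices of $T^*$. Let $\mc G_2$ be the event that $\mc G_1$ holds and each of $G$, $G-T^+$ and $G-T^*$ has corank at most $n^{0.4}$.

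\begin{lemma}\label{lem:corank}
We have $\Pr(\mc G_1\setminus\mc G_2)=n^{-\omega(1)}$. Moreover, for every fixed $Y\subseteq V$ of size $t=\lfloor n^{0.9}\rfloor$,
\[
\Pr\big(\mc G_2\text{ holds and }\corank(G-Y)>0.7t\big)\le e^{-\Omega(\ell^{0.6}t)}.
\]
\end{lemma}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:boost} with $Y_0\in\{\emptyset,T^+,T^*\}$, $Y=\emptyset$, $T=T_0\setminus Y_0$, $d=\Delta$ and $x=n^{0.4}$. The initial corank is at most $|T_0|/5+|Y_0|\le0.6|T|$ by (D2). For the second, take $Y_0=\emptyset$, $T=T^*\setminus Y$, $d=\lfloor\ell^{0.6}\rfloor$ and $x=t/10$. On $\mc G_2$ the initial corank is at most $n^{0.4}+t\le0.6|T|$.
\end{proof}

\section{Common zeros of almost-kernel vectors}\label{sec:zeros}

\begin{proposition}\label{prop:zeros}
Wop, either $\mc G_2$ fails or the following holds. For every $X\subseteq V$ with $|X|\le n^{0.6}$, every spread subspace $W\le K(G,X)$ of dimension at least $n^{0.4}$ satisfies $|Z(W)|\le\theta N$.
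\end{proposition}

\begin{proof}
Let $t=\lfloor n^{0.9}\rfloor$. Call a sequence of oriented edges $(y_1,x_1),\dots,(y_t,x_t)$ forming an induced matching a \emph{witness} if there are sets $X$ and $Z\supseteq\{y_1,\dots,y_t\}$ such that:
\begin{itemize}
\item $|X|\le n^{0.6}$ and $\dim K(G,X)\le2n^{0.6}$;
\item on $W'=\{v\in K(G,X):v|_Z=0\}$, each functional $\ee_{x_i}|_{W'}$ is nonzero, and equals $\ee_x|_{W'}$ for at most $2n^{0.6}$ vertices $x$.
\end{itemize}

\medskip\noindent\textbf{A counterexample has many witnesses.}
Suppose that $\mc G_2$ holds but $X$ and $W$ violate the conclusion. Then $\dim K(G,X)\le n^{0.4}+|X|\le2n^{0.6}$. Choose $W_1\le W$ maximising $|Z(W_1)|+2n^{0.6}\dim W_1$, and let $Z=Z(W_1)$. Comparison with $W$ shows that $W_1\ne0$. Hence $\theta N<|Z|\le(1-\eta)N$.

No nonzero functional on $W_1$ equals $\ee_x|_{W_1}$ for more than $2n^{0.6}$ vertices $x$, as otherwise its kernel would contradict maximality. Since $W_1\le W'$, every ordered induced matching of $t$ edges from $Z$ to $V\setminus Z$ is a witness. Choosing edges greedily using (C2) and (D4), we find at least $(\theta^2N/2)^t$ witnesses.

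\medskip\noindent\textbf{The expected number of witnesses is small.}
Write $Y=\{y_1,\dots,y_t\}$. By (C2) and Lemma~\ref{lem:corank}, the expected number of witnesses with $\corank(G-Y)>0.7t$, counted only on $\mc G_2$, is at most $(N\ell^4)^te^{-\Omega(\ell^{0.6}t)}$.

Now consider pairs consisting of a graph and an ordered, oriented induced matching of size $t$ with $\corank(G-Y)\le0.7t$. For a permutation $\sigma$, replacing the edges $y_ix_i$ by $y_ix_{\sigma(i)}$ produces another such pair. The new graph $G_\sigma$ has the same degrees, and $G_\sigma-Y=G-Y$. These operations partition the pairs into classes of size $t!$. We bound the number of witnesses in one class.

Specify $X$. The space $K'=K(G-Y,X\setminus Y)$ does not depend on $\sigma$, and has dimension at most $0.71t$. The space
\[
W_\sigma=\{v\in K(G_\sigma,X):v|_Y=0\}
\]
is cut out from $K'$ by the rows $y_i\notin X$ of $A_{G_\sigma}$. So there is a set $P\subseteq[t]$ of size $\lfloor3t/4\rfloor$, containing all $i$ with $y_i\in X$, such that $X$ and $\sigma|_P$ determine $W_\sigma$. Specify $P$ and $\sigma|_P$. The space $W'$ is obtained from $W_\sigma$ by requiring at most $2n^{0.6}$ coordinates to vanish, and we specify these too.

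For $i\notin P$, the row $y_i$ vanishes on $W'$. This determines the functional $\ee_{x_{\sigma(i)}}|_{W'}$, leaving at most $2n^{0.6}$ choices for $\sigma(i)$. The proportion of witnesses in the class is therefore at most
\[
\frac{n^{4n^{0.6}}\,2^t\,t^{|P|}\,(2n^{0.6})^{t-|P|}}{t!}\le n^{-0.07t}.
\]
So the expected number of witnesses of this kind is at most $(2M)^tn^{-0.07t}$. Both expectations are at most $2^{-t}(\theta^2N/2)^t$, and Markov's inequality completes the proof.
\end{proof}

Let $\mc G_3$ be the event that $\mc G_2$ and the conclusion of Proposition~\ref{prop:zeros} both hold.

\section{Additive structure of almost-kernel vectors}\label{sec:structure}

Let $H=G-T^+$ and $V_0=V(H)$. Call an outcome of $(\mc I,H)$ \emph{good} if it is compatible with $\mc G_3$. In a good outcome (D1) and (D3) hold, and degrees in $H$ and in $T^+$ are at most $\ell^4$. Also $\corank H\le n^{0.4}$, and Lemma~\ref{lem:local} applies to $H$. Since $K(H,X)\subseteq K(G,X\cup T^+)$, we also have
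\begin{equation}\label{eq:zeros}
|Z(W)|\le\theta N\quad\text{for all spread }W\le K(H,X)\text{ with }|X|\le n^{0.55}\text{ and }\dim W\ge n^{0.4}.
\end{equation}

Condition on a good outcome. Fix $x_0\in T^+$, let $G'=G-x_0$, and identify $T^+\setminus\{x_0\}$ with $[m]$. Then
\[
A_{G'}=\begin{pmatrix}A_H&B^T\\B&0\end{pmatrix}.
\]
By Remark~\ref{rem:iid}, in this section we may assume that each row of $B$ is a fixed vector plus an independent sample from $E$ with at least $\ell^{0.6}$ terms.

Let $D=\lceil\ell^{0.55}\rceil$. A \emph{test vector} is the difference of two independent $D$-term samples from $E$. For a vector $v$, let $\tau(v)$ be the probability that a test vector is orthogonal to $v$.

\begin{proposition}\label{prop:structure}
There is a constant $c>0$ such that the following holds for every fixed $z\in\F^{V_0}$ with $|\supp z|\le\ell$. Wop, every spread solution of $A_{G'}v=z$ has at least $cm$ nonzero entries in $[m]$ and satisfies $\tau(v)\le q^{-c/40}$.
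\end{proposition}

Choose a nonsingular principal submatrix of $A_H$ of maximal order, and let $V_1$ be the set of omitted indices, so that $|V_1|\le n^{0.4}$. Let $A^+$ be the inverse of this submatrix, padded with zeros. Then $A^+$ is symmetric, and $A_HA^+y$ agrees with $y$ outside $V_1$ for every $y$. Recall $R(w)$ from Lemma~\ref{lem:count}. The main estimate is as follows.

\begin{lemma}\label{lem:quadratic}
Fix $a\in\F^{V_0}$ and $w\in\F^m$, and let $Q(B)=B(a-A^+B^Tw)$. Let $Y$ be a matrix, independent of $B$, whose $m$ rows are independent test vectors. Then
\[
\Pr(Q(B)=0)\le16^mR(w),\qquad\Pr\big(Q(B)=0\text{ and }Y(a-A^+B^Tw)=0\big)\le64^mR(w)^2.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:structure} given Lemma~\ref{lem:quadratic}]
Write $v=(v_0,w)$ with $w\in\F^m$. We first exclude spread solutions for which $w$ is supported in a given set $P$ of size $cm$. Reveal the rows of $B$ indexed by $P$. Consider the vectors supported on $V_0\cup P$ whose images under $A_{G'}$ vanish on $V_0\setminus\supp z$. They form a space of dimension at most $n^{0.4}+cm+\ell\le2cm$.

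Impose the equations given by the other rows of $B$ one at a time. While the current space contains a spread vector, each equation lowers its dimension with probability at least $\eta/2$, by (D1). For small $c$, a spread vector therefore survives with probability at most $e^{-\eta m/20}$. This is enough for a union bound over $P$.

Any solution satisfies $v_0=a-A^+B^Tw$, where $a$ is determined by $z$ and $v_0|_{V_1}$. There are at most $q^{n^{0.4}}$ possibilities for $a$, and the last $m$ equations say that $Q(B)=0$. By Lemmas~\ref{lem:quadratic} and~\ref{lem:count}(2), the probability of a solution with $|\supp w|\ge cm$ and $R(w)\ge q^{-cm/10}$ is at most $q^{n^{0.4}}16^m\ell^{-\Omega(m)}\le2^{-m}$.

For the remaining solutions, note that $\tau(v)^m=\Pr_Y(Yv_0=0)$. By Lemmas~\ref{lem:quadratic} and~\ref{lem:count}(1), the expected sum of $\tau(v)^m$ over all solutions with $R(w)<q^{-cm/10}$ is at most
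\[
q^{n^{0.4}}\,64^m\,q^{-cm/10}\,\ell^{o(m)}\le q^{-cm/20}.
\]
By Markov's inequality, wop none of them has $\tau(v)>q^{-c/40}$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:quadratic}. Fix $a$, $w$ and the chain $(U_i)$ assigned to $w$, and put
\[
R=2^mR(w),\qquad J=\lceil\log_2\log_2q\rceil,\qquad D_0=\lceil\ell^{0.5}\rceil.
\]

\subsection{Linear systems}
A \emph{system} is a sequence $\mc D=(F_1,\dots,F_g)$ of $g\le J+1$ matrices in $\F^{[m]\times V_0}$. Each row is an outcome of a test vector, given together with its ordered list of $2D$ positions. For $X\in\F^{[m]\times V_0}$, define $\Lambda_{\mc D}(X)\in\F^{gm}$ to have components
\[
F_iA^+X^Tw+XA^+F_i^Tw\qquad(1\le i\le g).
\]
We allow $F_1$ to be designated as a \emph{test matrix}, in which case the second summand is omitted for $i=1$.

We need to measure the degeneracy of a system. In each row, the first $D_0$ positions, which belong to the first sample, are \emph{reserved}. Go through all the positions of the system in order. Call a position \emph{fresh} if it is not reserved and is at distance at least $7$ in $H$ from all earlier fresh positions. A row is \emph{bad} if more than $1\%$ of its positions are not fresh. If $\mc D$ has $b$ bad rows, let
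\[
\Phi(\mc D)=q^{b+8n^{0.4}}.
\]
Suppose that we append a matrix $F$ whose rows are independent test vectors. Given the past, each unreserved position fails to be fresh with probability at most $n^{-0.4}$. So each row is bad with conditional probability at most $4^Dn^{-0.004D}\le1/q$, and
\begin{equation}\label{eq:Phi}
\E\,\Phi(\mc D,F)\le2^m\Phi(\mc D).
\end{equation}
Note that $\Phi(\mc D,F)$ does not depend on the reserved positions of $F$.

\begin{lemma}\label{lem:linear}
Let $\mc D$ be a system of $g$ matrices, and let the rows $X_j$ of $X$ be independent $D_0$-term samples from $E$. Then $\Lambda_{\mc D}(X)$ takes each value with probability at most $\Phi(\mc D)R^g$.
\end{lemma}

\begin{proof}
We may assume $g\ge1$. For $u=(u_1,\dots,u_g)\in\F^{gm}$, put $x_u=A^+\sum_iF_i^Tu_i$. Put $y_i=A^+F_i^Tw$, except that $y_1=0$ if $F_1$ is a test matrix. Then
\begin{equation}\label{eq:phase}
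u\cdot\Lambda_{\mc D}(X)=\sum_{j=1}^mX_j\cdot\Big(w_jx_u+\sum_iu_{i,j}y_i\Big).
\end{equation}
Let $d=\lceil\ell^{0.46}\rceil$, let $\beta$ be a $d$-term sample from $E$, and define its \emph{label} to be $(\beta\cdot y_i)_{i\le g}$. Let $\beta'$ be a conditionally independent copy of $\beta$ given its label, and put $\gamma=\beta-\beta'$. Let $b$ be the number of bad rows, and write $b^*=b+8n^{0.4}$.

\medskip\noindent\textbf{Step 1: Nondegeneracy.}
We claim that every subspace $\mc U\le\F^{gm}$ of dimension at least $b^*$ satisfies
\begin{equation}\label{eq:escape}
\Pr(\gamma\cdot x_u=0\text{ for all }u\in\mc U)\le1/q.
\end{equation}
Let $X^*$ consist of $V_1$ and all positions of $\mc D$. Then $|X^*|\le n^{0.55}$, and every $x_u$ lies in $K(H,X^*)$. By Lemma~\ref{lem:local}(1), the $u$ for which $x_u$ is not spread form a subspace $\mc U_0$.

Suppose that $u\in\mc U_0$ is supported on $t$ rows, none of them bad. Let $X_1^*$ be the set of fresh positions in these rows, and let $X_2^*$ consist of their other positions together with $V_1$. Then $|X_1^*|\ge1.98Dt$ and $|X_2^*|\le0.02Dt+n^{0.4}$. The vector $A_Hx_u$ is supported on $X_1^*\cup X_2^*$ and is nonzero throughout $X_1^*\setminus X_2^*$. Lemma~\ref{lem:local}(2) gives $|X_1^*|\le5|X_2^*|+5h$, so $t\le5n^{0.4}+5h$. Every subspace contains a vector whose support is at least as large as its dimension, and hence $\dim\mc U_0\le b+5n^{0.4}+5h$.

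It follows that $\{x_u:u\in\mc U\}$ contains a spread subspace $W$ of dimension at least $2n^{0.4}$. By \eqref{eq:zeros}, Lemma~\ref{lem:list} applies to $W$ with $\sigma=2\theta$ and lists of length $\lceil1/\theta\rceil$. Summing over the at most $q^g$ labels $o$, we get
\[
\Pr(\gamma|_W=0)=\sum_{o,f}\frac{\Pr(\beta|_W=f,\ \text{label }o)^2}{\Pr(\text{label }o)}\le q^g\max_f\Pr(\beta|_W=f)\le q^{J+1}(3\theta)^d\le1/q.
\]
This proves \eqref{eq:escape}.

\medskip\noindent\textbf{Step 2: Fourier coefficients.}
Write $e_q(x)=e^{2\pi ix/q}$ and
\[
\psi(x)=\E\,e_q(\gamma\cdot x)=\E\,\big|\E[e_q(\beta\cdot x)\mid\text{label}]\big|^2\in[0,1].
\]
Conditioning on the label fixes the second part of the phase in \eqref{eq:phase}. By the Cauchy--Schwarz inequality,
\[
\Big|\E\,e_q\Big(\beta\cdot\big(w_jx_u+\textstyle\sum_iu_{i,j}y_i\big)\Big)\Big|^2\le\psi(w_jx_u).
\]
Let $n_1=\lceil gL'\log(m/s)\rceil$. Since $2n_1d\le\ell^{0.49+o(1)}\le D_0$, each row of $X$ contains $2n_1$ independent copies of $\beta$. Using $\sum_{i=s+1}^m1/i\le\log(m/s)$ and the AM--GM inequality, we obtain
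\[
\big|\E\,e_q(u\cdot\Lambda_{\mc D}(X))\big|\le\prod_{j=1}^m\psi(w_jx_u)^{n_1}\le\prod_{i=s+1}^m\prod_{j\in U_i}\psi(w_jx_u)^{gL'/i}\le\prod_{i=s+1}^m\Big(\frac1i\sum_{j\in U_i}\psi(w_jx_u)\Big)^{gL'}.
\]
The last average equals $\E\,\varphi_{U_i}(\gamma\cdot x_u)$. So the Fourier coefficient is at most the expectation of a product of $L'$ independent copies of
\[
\Psi(u)=\prod_{i=s+1}^m\prod_{j=1}^g|\varphi_{U_i}(\gamma_{i,j}\cdot x_u)|,
\]
where the $\gamma_{i,j}$ are independent copies of $\gamma$.

\medskip\noindent\textbf{Step 3: Summation.}
Fourier inversion, H\"older's inequality and Jensen's inequality now bound every point probability of $\Lambda_{\mc D}(X)$ by $q^{-gm}\,\E\sum_u\Psi(u)^{L'}$. Let $t$ be the dimension of the kernel of the linear map $u\mapsto(\gamma_{i,j}\cdot x_u)_{i,j}$. Summing over its image gives
\[
\sum_u\Psi(u)^{L'}\le q^t\prod_{i=s+1}^m\big(q\rho_{L'}(U_i)\big)^g=q^{t+g(m-s)}R(w)^g.
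\]
Reveal the $g(m-s)$ vectors $\gamma_{i,j}$ one at a time. Let $f$ count the steps at which the current kernel has dimension at least $b^*$ and does not shrink. Then $t\le b^*+gs+f$, and \eqref{eq:escape} gives $\E q^f\le2^{gm}$. The point probabilities are therefore at most $q^{b^*}2^{gm}R(w)^g=\Phi(\mc D)R^g$.
\end{proof}

\subsection{Inductive decoupling}
Following the idea of~\cite{KS}, we keep the quadratic equations each time we decouple. Each round then halves the loss in the exponent.

\begin{proof}[Proof of Lemma~\ref{lem:quadratic}]
Since $(J+1)D\le\ell^{0.6}$, we can condition on surplus positions and write $B=B_0+X^{(1)}+\dots+X^{(J+1)}$. Here $B_0$ is fixed, and all rows of the matrices $X^{(i)}$ are independent $D$-term samples. Put $Z_i=X^{(i+1)}+\dots+X^{(J+1)}$. For $0\le i\le J$ and a system $\mc D$ of $g\le i+1$ matrices, define
\[
\Theta_i(\mc D)=\max_{B',\,y,\,y'}\Pr\big(Q(B'+Z_i)=y\text{ and }\Lambda_{\mc D}(Z_i)=y'\big),
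\]
where the maximum is over all deterministic $B',y,y'$. We prove by downward induction on $i$ that
\begin{equation}\label{eq:induction}
\Theta_i(\mc D)\le2^m\,\Phi(\mc D)\,R^{g+1-2^{i-J}}.
\end{equation}
For $i=J$, discard the quadratic equations and apply Lemma~\ref{lem:linear}.

For $i<J$, write $Z_i=X+Z_{i+1}$, let $X'$ be an independent copy of $X$, and put $F=X-X'$. By the Cauchy--Schwarz inequality, the square of the probability in question is at most the probability that the equations hold for both $X+Z_{i+1}$ and $X'+Z_{i+1}$. If they do, then subtracting the linear equations gives $\Lambda_{\mc D}(F)=0$. Subtracting the quadratic equations shows that
\[
FA^+Z_{i+1}^Tw+Z_{i+1}A^+F^Tw
\]
takes a value determined by $B'$, $X$ and $X'$. Thus, given $X$ and $X'$, the matrix $Z_{i+1}$ satisfies equations of the form appearing in $\Theta_{i+1}(\mc D,F)$. By induction,
\[
\Theta_i(\mc D)^2\le2^mR^{g+2-2^{i+1-J}}\;\E\big[\mathbf 1_{\Lambda_{\mc D}(F)=0}\,\Phi(\mc D,F)\big].
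\]
Condition on the unreserved positions of $F$, which determine $\Phi(\mc D,F)$, and apply Lemma~\ref{lem:linear} to the reserved positions. Together with \eqref{eq:Phi}, this bounds the expectation by $2^m\Phi(\mc D)^2R^g$. Taking square roots proves \eqref{eq:induction}.

Now $R\ge q^{-m}$, so $R^{-2^{-J}}\le2^m$. Also $\Phi(\emptyset)\le2^m$. Taking $i=0$ and $\mc D=\emptyset$ in \eqref{eq:induction} gives the first bound of the lemma. For the second, let $\mc D$ consist of the test matrix $Y$, and average over $Y$ using \eqref{eq:Phi}.
\end{proof}

\section{Finishing the proof}

We first treat the last vertex, using the decoupling argument of~\cite{CTV,CV}.

\begin{lemma}\label{lem:last}
Let $A'$ be a fixed symmetric matrix over $\F$. Let $b=f+b'+b''$, where $f$ is fixed and $b',b''$ are independent random vectors, and let $z$ be the difference of two independent copies of $b''$. Let $\mc V$ be a set of vectors $v$ satisfying $\max_x\Pr(b'\cdot v=x)\le\delta$. If $\mc E$ is the event that
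$\left(\begin{smallmatrix}A'&b\\b^T&0\end{smallmatrix}\right)$
has a kernel vector with nonzero last coordinate, then
\[
\Pr(\mc E)^2\le\delta+\Pr(A'v=z\text{ has a solution outside }\mc V).
\]
\end{lemma}

\begin{proof}
On $\mc E$ there is a vector $v$ with $A'v=b$ and $b\cdot v=0$. By the Cauchy--Schwarz inequality, $\Pr(\mc E)^2$ is at most the probability that such vectors $v_1,v_2$ exist for both $b_1=f+b'+b_1''$ and $b_2=f+b'+b_2''$. In that case $A'(v_1-v_2)=z$, where $z=b_1''-b_2''$, and $(b_1+b_2)\cdot(v_1-v_2)=0$ by the symmetry of $A'$. As $b_1+b_2$ lies in the image of $A'$, we have $(b_1+b_2)\cdot v=0$ for every solution of $A'v=z$. Condition on $b_1''$ and $b_2''$, and fix a solution $v$. Since $q$ is odd, the last equation prescribes the value of $b'\cdot v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{The sparse range.}
Suppose $np\le\ell^3$. There is nothing to prove if $N\le2h$. By Lemmas~\ref{lem:core}, \ref{lem:extract} and~\ref{lem:corank} and Proposition~\ref{prop:zeros}, wop either $N\le2h$ or both (C1) and $\mc G_3$ hold. Condition on $V$ and $M$ satisfying (C1), and on a good outcome of $(\mc I,H)$. We show that the probability that $\mc G_3$ holds and $A_G$ has a spread kernel vector is $n^{-\omega(1)}$.

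Proposition~\ref{prop:structure} with $z=0$ excludes a spread kernel vector vanishing on $T^+$. It therefore suffices to bound, for each $x_0\in T^+$, the probability of a kernel vector which is nonzero at $x_0$. Condition on an outcome of $G'=G-x_0$ compatible with $\mc G_3$. By Remark~\ref{rem:iid} we may apply Lemma~\ref{lem:last} with $A'=A_{G'}$, where $b'$ and $b''$ are $D$-term samples. As $\tau(v)=\sum_x\Pr(b'\cdot v=x)^2$, we may take $\mc V=\{v:\tau(v)\le q^{-c/40}\}$ and $\delta=q^{-c/80}$.

Here $z$ is a test vector. As in the proof of \eqref{eq:Phi}, wop at least $99\%$ of its positions are pairwise at distance at least $7$ in $G'$. In that case a solution of $A_{G'}v=z$ that is not spread would give $1.88D\le5h$, by Lemma~\ref{lem:local}(2), which is false. On the other hand, $z$ is independent of $G'$. So by Proposition~\ref{prop:structure}, the probability of a spread solution outside $\mc V$, averaged over $G'$, is $n^{-\omega(1)}$. Lemma~\ref{lem:last} and Jensen's inequality give the required bound.

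By Lemma~\ref{lem:local}(1) with $X=\emptyset$, wop the kernel over $\F$ is therefore supported on a set $U$ of size at most $3h$. All minors of $A_G[V,U]$ have absolute value at most $(3h)!<q$, so this submatrix has the same rank over $\mathbb Q$ as over $\F$. The rational kernel vectors supported on $U$ thus form a space of dimension $\corank G$. The whole rational kernel has dimension at most $\corank G$, so it is supported on $U$.

\medskip\noindent\textbf{The remaining range.}
Suppose $n\bar p\ge\ell^3$. Wop all degrees are at least $k$, so the core is $\Gamma$. It suffices to show, for each vertex $x_0$, that wop no kernel vector over $\F$ is nonzero at $x_0$. Let $A'=A_{\Gamma-x_0}$. Partition the other vertices into a set $I$ of size $\lceil n/\log q\rceil$ and a set that we identify with $[m]$; thus $m\sim n$ in this part of the proof. In Lemma~\ref{lem:last}, let $b'$ and $b''$ record the neighbours of $x_0$ in $[m]$ and in $I$, respectively. Wop $z\ne0$, and we condition on such a $z$.

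Let $w\in\F^m$ and $|U|\ge s=\lceil m/\log q\rceil$, and let $(\xi_j)$ be independent $\operatorname{Bernoulli}(p)$ variables. Fourier inversion gives
\begin{equation}\label{eq:bern}
\max_x\Pr\Big(\sum_{j\in U}\xi_jw_j=x\Big)\le\frac1q\sum_{y\in\F}e^{-\bar ps(1-\varphi_U(y))/2}\le2\rho_{L'}(U).
\end{equation}
Indeed, $\bar ps\ge\ell^{1.9}$, so a summand is at most $1/q$ if $\varphi_U(y)\le1/2$, and at most $\varphi_U(y)^{L'}$ otherwise.

Fix $v$, let $w=v|_{[m]}$, and let $U_i\setminus U_{i-1}=\{j_i\}$ in the chain of $w$. First reveal all edges meeting $I$. Then, for $i=m,m-1,\dots,s+2$, reveal the edges from $j_i$ to $U_{i-1}$, which completes row $j_i$. By \eqref{eq:bern}, $\Pr(A'v=z)\le2^mqR(w)$.

Take $c=\eta_0/2$. By Lemma~\ref{lem:sparse}(1), wop every solution of $A'v=z$ has $|\supp w|\ge cm$. By Lemma~\ref{lem:count}(2), the probability of such a solution with $R(w)\ge q^{-cm/10}$ is at most $q^{|I|+1}2^m\ell^{-\Omega(m)}\le2^{-m}$. If instead $R(w)<q^{-cm/10}$, then some $U_i$ has $\rho_{L'}(U_i)<q^{-c/10}$. By \eqref{eq:bern}, we may apply Lemma~\ref{lem:last} with $\mc V=\{v:R(w)<q^{-cm/10}\}$ and $\delta=2q^{-c/10}$. Averaging over $A'$ finishes the proof.
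\end{proof}

It remains to examine kernel vectors with small support. The \emph{excess} of a vertex set is the number of edges it spans minus its size. If each set of $i$ edges is present with probability at most $(3\ell^3/n)^i$, then for fixed $j\ge1$ the expected number of sets of size $O(h)$ and excess at least $j$ is at most
\begin{equation}\label{eq:excess}
\sum_{u=O(h)}n^u(3u^2\ell^3/n)^{u+j}\le n^{-j+o(1)}.
\end{equation}

\begin{lemma}\label{lem:excess}
Let $U$ be the support of a nonzero kernel vector of a graph with minimum degree at least $k$. Let $W$ be a set of neighbours of vertices in $U$, containing at least $k$ neighbours of each of them. Then $U\cup W$ has excess at least $k-2$. The excess is at least $k-1$ unless $U$ is a pair of twins and $|W|=k$.
\end{lemma}

\begin{proof}
Every vertex of $W$ has at least two neighbours in $U$, so $|U|\ge2$. Let $U$ span $e_1$ edges, and let $e_2=e(U,W\setminus U)$. Then $2e_1+e_2\ge k|U|$ and $|W\setminus U|\le e_2/2$. So the excess is at least $(k/2-1)|U|$, which exceeds $k-2$ if $|U|\ge3$. If $|U|=2$, then $U$ is a pair of twins and the excess is at least $|W|-2$.
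\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
For $p=t/\binom n2$, the graph $\GG(n,p)$ has exactly $t$ edges with probability at least $n^{-2}$. So by a union bound, wop the conclusions of Theorem~\ref{thm:main} hold for all the graphs $\Gamma_t$ under consideration. In particular, the cores with $t\ge t_0=\lceil n\ell^3\rceil$ are nonsingular. If an earlier core is singular, then Lemma~\ref{lem:excess} provides a set of at most $3(k+1)h$ vertices with excess at least $k-2$. This set has excess at least $k-2$ in $\Gamma_{t_0}$ as well. Now apply \eqref{eq:excess}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
If $\lambda\ge\ell^3$, both sides are $O(n^{-C})$. So suppose $\lambda\le\ell^3$. Passing to a subsequence, we may assume that $\lambda$ converges to a finite limit or tends to infinity. Let $X$ be the number of pairs of twins of degree $k$ in $G=\core_k(\Gamma)$. If $X\ge1$ then $G$ is singular.

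Let $X'$ count the sets $U'$ of at most $10h$ vertices which have excess at least $k-1$ in $\Gamma$ and contain two vertices with no neighbour in $\core_k(\Gamma-U')$. For large $\lambda$, Lemma~\ref{lem:core} shows that wop this core has at least $(1-2\kappa)n$ vertices, and $\lambda\kappa=O(1)$. The edges leaving $U'$ are independent of both $\Gamma[U']$ and $\Gamma-U'$. So by \eqref{eq:excess}, for all $\lambda$ in our range,
\[
\E X'\le n^{1-k+o(1)}e^{-2\lambda}+n^{-\omega(1)}.
\]
The first term is $o(c_k(\lambda)n^{2-k})$, since $c_k(\lambda)=\Omega(e^{-2\lambda})$.

Suppose that $G$ has a nonzero kernel vector with support $U$ of size at most $3h$, and let $W$ be the set of all neighbours of $U$ in $G$. Then $e(U,W)\ge2|W|$, so (C2) and (C3) imply $|W|\le5h$. By Lemma~\ref{lem:excess}, either $X\ge1$ or $X'\ge1$. Also, the union of two distinct copies of $K_{2,k}$ has excess at least $k-1$, so $\E[X(X-1)]=O(\E X')$. By Theorem~\ref{thm:main} and the Bonferroni inequalities,
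\[
\Pr(G\text{ is singular})=\E X+O(\E X')+n^{-\omega(1)}.
\]
It remains to estimate $\E X$.

\medskip\noindent\textbf{The case $\lambda\to\infty$.}
The expected number of copies of $K_{2,k}$ in $\Gamma$ is $(1+o(1))\lambda^{2k}n^{2-k}/(2\cdot k!)$. Condition on a copy with vertex set $U'$. For it to contribute to $X$, it is necessary that the two vertices on its small side have no neighbour in $\core_k(\Gamma-U')$. It is sufficient that they have no further neighbours at all, while each of the other $k$ vertices has at least $k$ neighbours in $\core_k(\Gamma-U')$. Both events have probability $(1+o(1))e^{-2\lambda}+n^{-\omega(1)}$. Since $\lambda-\mu\to0$ and $\psi_{k-2}(\mu)\to1$, this gives the claimed formula.

\medskip\noindent\textbf{The case of bounded $\lambda$.}
A nonempty $k$-core has excess at least $(k/2-1)(k+1)\ge k-1$. So by \eqref{eq:excess}, cores with $N\le2h$ contribute $o(n^{2-k})$ to $\E X$. Condition on $V$ and $M$ satisfying (C1). Wop the degree sequence $(d_y)$ is typical, in the sense of Section~\ref{sec:extract}, and has maximum at most $\ell^4$.

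Given such a sequence, McKay's estimate~\cite{McK81} says that a specified graph $F$ of bounded size is present with probability $(1+o(1))(2M)^{-e(F)}\prod_y(d_y)_{\deg_F(y)}$, where $(d)_j$ is the falling factorial. If $N_k$ vertices have degree $k$, the conditional expectation of $X$ is therefore
\[
(1+o(1))\binom{N_k}2\,k!\,\bigg(\frac{\sum_yd_y(d_y-1)}{(2M)^2}\bigg)^k.
\]
This is $O(n^{2-k})$ uniformly over $V$ and $M$, so we may discard any set of outcomes of $(V,M)$ that has probability $o(1)$.

By~\cite{PSW,JL}, whp $N=(\psi_k(\mu)+o(1))n$ and $2M=(\mu^2/\lambda+o(1))n$. For such outcomes the parameter $\zeta$ of Section~\ref{sec:extract} is $\mu+o(1)$. Typicality then gives
\[
N_k=(1+o(1))\,n\,\frac{e^{-\mu}\mu^k}{k!},\qquad\sum_yd_y(d_y-1)=(1+o(1))\,n\mu^2\psi_{k-2}(\mu).
\]
Substituting, we obtain $\E X=(1+o(1))c_k(\lambda)n^{2-k}$.
\end{proof}

\end{document}
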